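\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Ann}{Ann}

\title{Straley's law for the conductivity of $2D$ near-critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the resistor network on the triangular lattice in which each vertex is insulating with probability $1/2-\eps$ and otherwise has a random resistance with distribution function $G$. Straley predicted in 1982 that if $1-G(x)$ decays like $x^{-\alpha}$, then the effective conductivity is
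\[
\eps^{\max\{\mu,\,1/\alpha\}+o(1)} \quad\text{as } \eps\downarrow 0,
\]
where $\mu$ is the exponent for unit resistors. We prove this for every $\alpha>0$. We also show that the exponent takes the universal value $\mu$ if and only if $G$ has finite moments of all orders less than $1/\mu$. Both statements follow from two-sided bounds that hold uniformly over all $G$, and both carry over to mixtures of conductors and superconductors. The proof adapts the rerouting idea that Damron, Hanson and Lam used for critical first-passage percolation.
\end{abstract}

\section{Introduction}

We draw the triangular lattice $\T$ with vertex set $\Z^2$, so that the neighbors of $v$ are $v\pm(1,0)$, $v\pm(0,1)$ and $v\pm(1,-1)$. Distances and diameters are measured in the sup norm $\|\cdot\|$. We put $B(z,n)=\{v:\|v-z\|\le n\}$ and $\partial B(z,n)=\{v:\|v-z\|=n\}$, and we omit $z$ when it is the origin.

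A \emph{network} is a family of vertex weights $t=(t_v)$ in $[1,\infty]$. The edge $\{u,v\}$ has resistance $(t_u+t_v)/2$, so the energy of a function $f$ in a set $D\subseteq\Z^2$ is
\[
\en_D(f)=\sum_{\text{edges }\{u,v\}\subseteq D}\frac{2\,(f(u)-f(v))^2}{t_u+t_v}.
\]
The conductance of the box $B(n)$ is
\[
\sigma_n=\min\{\en_{B(n)}(f): f=1\text{ on the left side and } f=0\text{ on the right side of }B(n)\}.
\]
To make the network random, fix $p=1/2+\eps$ and the distribution function $G$ of a law on $[1,\infty)$. Write $Q(\delta)=\inf\{x:G(x)\ge 1-\delta\}$ for $\delta\in(0,1)$, and $Q(1)=1$. With $(\omega_v)$ i.i.d.\ and uniform on $(0,1)$, set
\begin{equation}\label{eq: model}
t_v=Q(1-\omega_v/p)\ \text{ if }\omega_v<p,\qquad t_v=\infty\ \text{ otherwise}.
\end{equation}
Thus a vertex conducts with probability $p$, and in that case its weight has distribution $G$. The effective conductivity $\sigma$ is the large-$n$ limit of $\sigma_n$. Its existence is a question of homogenization which we will not need: a bound on $\sigma$ will always mean that the bound holds almost surely for both $\liminf\sigma_n$ and $\limsup\sigma_n$.

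For unit resistors, scaling theory says that $\sigma$ behaves like $\eps^\mu$ with
\begin{equation}\label{eq: mu}
\mu=4\beta/3 .
\end{equation}
Here $4/3$ is the correlation length exponent, and $\beta$ is the exponent for the resistance across a critical cluster. The existence of $\beta$ was proved recently by \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY} (see Theorem~\ref{thm: DMMY} below), and we take \eqref{eq: mu} as the definition of $\mu$. It is known that $\beta\in[3/4,4/3]$, and simulations give $\mu\approx1.31$ \cite{Grassberger}.

Kogut and Straley \cite{KS} observed that the exponent should change when $G$ has a heavy tail. For a tail of index $\alpha<1$ they proposed the value $\mu+1/\alpha-1$. Straley \cite{Straley} then argued that in two dimensions the correct value is
\begin{equation}\label{eq: straley}
\max\{\mu,1/\alpha\}.
\end{equation}
The question drew wide attention after Halperin, Feng and Sen \cite{HFS} showed that such tails arise from the narrow necks of continuum media. Formula \eqref{eq: straley} is supported by renormalization on hierarchical lattices \cite{MGM} and by expansions in $6-d$ \cite{SJ}, but we have not found a proof of it in the literature. The closest rigorous work concerns unit resistors. It includes the exponent inequalities of Chayes and Chayes \cite{CC}, Golden's bounds for a hierarchical backbone \cite{Golden}, the critical results of \cite{DMMY}, and the computation of the conductivity exponent in high dimensions by Gu, Hutchcroft and Li \cite{GHL}.

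Our first result proves \eqref{eq: straley} on both sides of the transition and says exactly which laws are in the universal class.

\begin{thm}\label{thm: straley}
Fix $G$ and let $\eps\downarrow0$.
\begin{enumerate}
\item If $1-G(x)=x^{-\alpha+o(1)}$ as $x\to\infty$ for some $\alpha\in(0,\infty)$, then
\[
\sigma=\eps^{\max\{\mu,1/\alpha\}+o(1)}.
\]
\item One has $\sigma=\eps^{\mu+o(1)}$ if and only if $\int x^a\,\mathrm{d}G(x)<\infty$ for every $a<1/\mu$.
\end{enumerate}
\end{thm}

This follows from bounds that need no assumption on $G$. Define
\begin{equation}\label{eq: Lambda}
\Lambda(\eps)=\sup_{\eps\le\delta\le1}Q(\delta)\,(\delta/\eps)^{\mu}.
\end{equation}

\begin{thm}\label{thm: general}
For every $\eta>0$ there is $\eps_0>0$ such that for all $\eps\in(0,\eps_0)$ and all $G$,
\begin{equation}\label{eq: main}
\frac{\eps^{\eta}}{\Lambda(\eps)}\le\sigma\le\frac{\eps^{-\eta}}{\Lambda(3\eps)}.
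\end{equation}
\end{thm}

Kogut and Straley also considered superconductors. Let $\hat\sigma_n$ and $\hat\sigma$ be defined from the weights $\hat t_v=1/t_v\in[0,1]$, with the rule that $f$ must be constant on each edge of zero resistance. As in first-passage percolation, the weights now have an atom at zero, of mass $1/2-\eps$, and what matters is their law just above zero.

\begin{thm}\label{thm: super}
Theorems~\ref{thm: straley} and~\ref{thm: general} hold with $1/\hat\sigma$ in place of $\sigma$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The main work is the lower bound on $\sigma$ when $G$ has infinite mean. If one deletes the heaviest fraction $\eps$ of the conducting vertices and averages the other weights against a fixed flow, one is led only to the exponent $\mu+1/\alpha-1$. To locate the transition at $\alpha=1/\mu$, the flow has to be adapted to the weights on every scale.
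\item The law $G$ in Theorem~\ref{thm: general} may depend on $\eps$. For example, suppose that a fraction $\delta>3\eps$ of the conducting vertices have weight $x$ and the rest have weight $1$. Then $\sigma=\eps^{\mu+o(1)}\min\{1,x^{-1}\delta^{-\mu}\}$.
\item We do not assume any near-critical estimate for unit resistors. Apart from classical facts about planar percolation, our only input is the critical theorem of \cite{DMMY}. That theorem and the values of the critical exponents are the reason we work on $\T$.
\end{enumerate}
\end{rem}

\paragraph{Question:} Our bounds identify exponents only. If $\alpha>1/\mu$, is $\sigma$ within a constant factor of the conductivity for unit resistors?

\bigskip
Below, $C$ and $c$ are positive constants that may change from line to line. They never depend on $G$, on $\eps$ or on the length scales.

\subsection{Sketch of proofs}

\subsubsection{Sketch of the lower bound in \eqref{eq: main}}

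The network looks critical up to the length $\eps^{-4/3}$, and $1/\sigma$ should be the resistance across a box of that size. In a critical cluster of size $r$, there are about $r^{3/4}$ vertices that the current cannot avoid. The heaviest has weight about $Q(r^{-3/4})$. Passing from scale $r$ to scale $\eps^{-4/3}$ multiplies resistances by $(\eps^{-4/3}/r)^\beta$. With $\delta=r^{-3/4}$, this gives the terms in \eqref{eq: Lambda}. We must show that all the other heavy vertices, which are far more numerous, can be avoided at little cost.

The idea comes from the work of Damron, Hanson and Lam \cite{DHL} on critical first-passage percolation, which builds on Kesten, Sidoravicius and Zhang \cite{KSZ}. They couple general weights to Bernoulli weights, and note that a Bernoulli geodesic can cross each closed circuit at many different places. It can therefore be rerouted through vertices whose weights are almost as low as possible, and only the bottom of the weight distribution affects the time constant.

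We use the same coupling and the same freedom, with a notion of low weight that again depends on the scale. In Section~\ref{sec: paths} we show that a path of diameter $s$ can be rerouted so that all but $s^{o(1)}$ of its vertices avoid the heaviest fraction $s^{-3/4-o(1)}$ of the weights. In place of the good circuits of \cite{DHL}, we measure the freedom with four-arm events, as in \cite{DLW}.

One path is not enough, because resistance also depends on parallel connections. Section~\ref{sec: comparison} shows that if two networks have the same connections above scale $s$, then their resistances on larger scales differ by at most the factor by which they differ at scale $s$. In Section~\ref{sec: lower} we alternate the two steps. Suppose the weighted resistance at scale $r$ is at most $r^\theta$, after the heaviest vertices for that scale are deleted. Rerouting at scale $s=r^{1-\tau}$ and comparing with the critical network between $s$ and $r$ improves $\theta$ to $(1-\tau)\theta+\tau\beta$. Iteration brings $\theta$ down to $\beta$.

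\subsubsection{Sketch of the upper bound in \eqref{eq: main}}

Here we reroute barriers. Fix $\delta\ge3\eps$. At scale $\delta^{-4/3}$ there are circuits of vertices with weight at least $Q(\delta)$, and they can be moved so that all but a few of their vertices are insulating. This bounds the conductance at that scale by roughly $1/Q(\delta)$. The comparison of Section~\ref{sec: comparison} carries the bound to scale $\eps^{-4/3}$ and gains the factor $(\eps/\delta)^\mu$.

\section{Preliminaries}

Paths are self-avoiding. A vertex is \emph{$q$-open} if $\omega_v\le q$, and \emph{$q$-closed} otherwise. A network is \emph{i.i.d.} if $t_v$ is a fixed function of $\omega_v$. The \emph{critical network} has $t_v=1$ at $1/2$-open vertices and $t_v=\infty$ elsewhere, and its quantities carry the superscript ${\rm cr}$.

Asymptotic statements refer to a power of two $r\to\infty$ and are uniform in the other parameters. An event holds \emph{with overwhelming probability} (w.o.p.) if, for each $k$, it fails with probability at most $r^{-k}$ when $r$ is large. We write $X\prec Y$ if, for each $\eta>0$, one has $X\le r^\eta Y$ w.o.p. These notions do not change when $r$ is replaced by a quantity between two fixed positive powers of $r$. By a union bound, such a statement holds simultaneously for polynomially many translates, and we use this without comment.

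We need the following standard facts. Write $\Ann(z;m,n)=B(z,n)\setminus B(z,m)$. A connected subset of this annulus \emph{crosses} it if it meets $\partial B(z,m+1)$ and $\partial B(z,n)$.
\begin{itemize}
\item[(P1)] Let $q\le1/2$. By the RSW theorem and the BK inequality \cite{Grimmett}, the maximal number of disjoint $q$-open crossings of an annulus of fixed aspect ratio has an exponential tail, uniformly in the scale. Hence so does the number of $q$-open clusters of $B(n)$ with diameter at least a fixed multiple of $n$.
\item[(P2)] For each $\zeta<5/4$ and all $1\le m<n$, the probability that the $1/2$-open vertices of $\Ann(0;m,n)$ have two crossing components is at most $C(m/n)^\zeta$. Indeed, this event forces four alternating arms \cite{SW,Nolin}.
\item[(P3)] There is $L(\delta)=\delta^{-4/3+o(1)}$ such that the rectangle $[-2\ell,2\ell]\times[5\ell/4,7\ell/4]$ has a $(1/2+\delta)$-open left-right crossing with probability at least $1-Ce^{-c\ell/L(\delta)}$ \cite{Kesten,SW,Nolin}. The same holds for $(1/2-\delta)$-closed crossings. It also holds for the images of the rectangle under the lattice symmetries $v\mapsto-v$ and $(v_1,v_2)\mapsto(v_2,v_1)$. We call these the \emph{four rectangles at scale $\ell$}.
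\item[(P4)] There is $\kappa_0>0$ with the following property \cite{LSS,Grimmett}. Suppose the sites of $\Z^2$ are declared good or bad in a $20$-dependent way, each being bad with probability at most $\kappa_0$. Then a given site lies in a $*$-connected set of $m$ bad sites with probability at most $2^{-m}$. Moreover, with probability at least $1-Ce^{-cm}$, a rectangle with sides between $m$ and $10m$ is crossed lengthwise by $cm$ disjoint nearest-neighbor paths of good sites.
\end{itemize}

The effective resistance in $D$ is
\[
R_D(x,y)=\sup\{(f(x)-f(y))^2:\en_D(f)\le1\}.
\]
It satisfies the triangle inequality, decreases with $D$ and increases with the weights. A \emph{cluster} of $D$ is a component of $\{v\in D:t_v<\infty\}$. A cluster of $B(z,\rho)$ is \emph{large} if its diameter is at least $\rho/2$.

For the rest of this section, radii denoted by $s$, $\rho$, $\rho'$, $r$ are powers of two, at least $2$. For an integer $h\ge1$, assign to each cluster $K$ of $B(z,\rho)$ the number $\max_{x,y\in K}R_{B(z,h\rho)}(x,y)$. Define
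\begin{align*}
U_h(z,\rho)&=\text{the maximum of these numbers over all clusters},\\
V_h(z,\rho)&=\text{the sum of these numbers over the large clusters},\\
\capa(z,\rho)&=\min\{\en_{\Z^2}(\phi):\phi=1\text{ on }B(z,\rho),\ \phi=0\text{ off }B(z,2\rho)\}.
\end{align*}
We drop $z$ when $z=0$. The minimizers in the last line are denoted by $\phi_z$ and are taken with values in $[0,1]$. If only $q$-open vertices conduct, and all of them do, for some $q\le1/2$, then (P1) gives
\begin{equation}\label{eq: VU}
V_h(\rho)\le M\,U_h(\rho)\quad\text{with } M\prec1 .
\end{equation}

For $s\le\rho$, the \emph{$s$-children} of $B(z,\rho)$ are the boxes $B(z',s)\subseteq B(z,\rho)$ with $z'\in z+s\Z^2$. There are at most $4(\rho/s)^2$ of them, and every subset of $B(z,\rho)$ of diameter at most $s$ lies in one of them.

\begin{lem}\label{lem: chain}
Let $s\le\rho$ and $(h'-1)s\le(h-1)\rho$. With $z'$ ranging over the centers of the $s$-children of $B(z,\rho)$,
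\begin{equation}\label{eq: chain}
V_h(z,\rho)\le\sum_{z'}V_{h'}(z',s),\qquad U_h(z,\rho)\le\max_{z'}U_{h'}(z',s)+\sum_{z'}V_{h'}(z',s).
\end{equation}
Also, with $z''$ ranging over the centers of the $\rho'$-children,
\begin{equation}\label{eq: UV}
U_h(z,\rho)\le\max_{z'}U_h(z',s)+\max_{s\le\rho'\le\rho}\ \max_{z''}V_h(z'',\rho').
\end{equation}
\end{lem}

\begin{proof}
The assumption gives $B(z',h's)\subseteq B(z,h\rho)$. Let $K$ be a cluster of $B(z,\rho)$. If its diameter is at most $s$, it is a cluster of an $s$-child.

If its diameter is at least $s/2$, then each edge of $K$ lies in a connected subset of $K$ of diameter $s/2$. It therefore lies in a large cluster of an $s$-child. Any two points of $K$ are thus linked by a sequence of such clusters, with consecutive ones intersecting and none repeated. Each of these clusters is contained in only one $K$, so the triangle inequality gives \eqref{eq: chain}.

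For \eqref{eq: UV}, note that a cluster of diameter larger than $s$ is a large cluster of a $\rho'$-child for some $\rho'\in[s,\rho]$.
\end{proof}

The next two lemmas turn bounds that hold with high probability into bounds that hold w.o.p.

\begin{lem}\label{lem: upV}
For each integer $k\ge2$ there are $\kappa>0$ and $C$ with the following property. Consider an i.i.d.\ network, $h\in\{1,2\}$, $s\le r$ and $A>0$. Suppose that $\|V_h(s)\|_k\le A$, and that $\prob(V_h(\rho)>A)\le\kappa$ for all $\rho\in[s,r]$. Then $\|V_h(\rho)\|_k\le Cr^{3/k}A$ for all $\rho\in[s,r]$.
\end{lem}

\begin{proof}
Let $m(\rho)=\|V_h(\rho)\|_k$ and let $J$ be a power of two. By \eqref{eq: chain}, $m(\rho)\le4J^2A$ when $\rho\le Js$. For larger $\rho$, apply \eqref{eq: chain} with children of radius $\rho/J$. The summands split into $25$ families, each consisting of independent variables. Rosenthal's inequality for nonnegative variables gives
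\[
m(\rho)\le C_k\big(J^2\,\E V_h(\rho/J)+J^{2/k}m(\rho/J)\big).
\]
By Cauchy--Schwarz, $\E V_h(\rho/J)\le A+\kappa^{1/2}m(\rho/J)$. Choose $J$ with $J^{1/k}\ge2C_k\ge2$, and put $\kappa=J^{-4}$. Then $m(\rho)\le C_kJ^2A+J^{3/k}m(\rho/J)$, and iteration proves the lemma.
\end{proof}

We will twice use the following construction. Let $Z$ be a finite set of centers and let $S$ be a union of components of $D\setminus\bigcup_{z\in Z}B(z,\rho)$ in the graph $\T$. Then $f=\max\{\mathbf 1_S,\max_{z\in Z}\phi_z\}$ satisfies
\begin{equation}\label{eq: barrier}
|f(u)-f(v)|\le\max_{z\in Z}|\phi_z(u)-\phi_z(v)|\quad\text{for all edges }\{u,v\}\subseteq D.
\end{equation}
The reason is that $f=1$ at both ends of every edge of $D$ that meets $S$.

\begin{lem}\label{lem: upcap}
Consider an i.i.d.\ network and let $\rho\le r/10$. If $\prob(\capa(\rho)>a)\le\kappa_0$, then $\prob(\capa(r)>C(r/\rho)^2a)\le Ce^{-cr/\rho}$.
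\end{lem}

\begin{proof}
Call $z\in\rho\Z^2$ good if $\capa(z,\rho)\le a$, and let $Z$ be the set of good points in $B(2r-2\rho)$. Take $D=\Z^2$ above, and let $S$ be the union of the components that meet $B(r)$. If $S$ reaches $\partial B(2r-3\rho)$, then the points of $\rho\Z^2$ nearest to a path in $S$ form a $*$-connected set of at least $r/\rho-4$ bad sites. By (P4), this has probability at most $Ce^{-cr/\rho}$. Otherwise $f$ equals $1$ on $B(r)$ and vanishes off $B(2r)$, and \eqref{eq: barrier} bounds its energy by $a\,\#Z$.
\end{proof}

We now state the result that we take from \cite{DMMY}. It is contained in Theorem~1.1 and Corollary~1.2 there, and the range of $\beta$ is recorded in their Section~1.4.

\begin{thm}[\DJ ankovi\'c--Markering--Miller--Yuan]\label{thm: DMMY}
There are $\beta\in[3/4,4/3]$ and numbers $q_n=n^{\beta+o(1)}$ such that the following holds for critical site percolation on an $n\times n$ rhombus of $\T$. Order the open and closed clusters by decreasing diameter and fix $m$. Give the $m$-th cluster its effective resistance metric divided by $q_n$, its normalized counting measure, and its embedding in the plane scaled by $1/n$. Then it converges in law, in the Gromov--Hausdorff--Prokhorov-function topology, to a compact measured metric space with a continuous map into the plane.
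\end{thm}

The limit has finite diameter and its map is uniformly continuous. By (P1), the number of macroscopic clusters is tight. So for fixed $\theta,\eta>0$, the following holds with probability tending to one as $n\to\infty$. For every critical open cluster $K$ of $B(n)$ with diameter at least $\theta n$, and all $x,y\in K$,
\begin{equation}\label{eq: input}
R^{\rm cr}_{B(n)}(x,y)\le n^{\beta+\eta},\qquad\text{and}\qquad R^{\rm cr}_{B(n)}(x,y)\ge n^{\beta-\eta}\ \text{ if }\|x-y\|\ge\theta n.
\end{equation}
This is all we use. Stronger concentration estimates are part of \cite{DMMY}, but it is quick to derive the form we need.

\begin{lem}\label{lem: critical}
One has $U_1^{\rm cr}(r)\prec r^\beta$ and $\capa^{\rm cr}(r)\prec r^{-\beta}$.
\end{lem}

\begin{proof}
By \eqref{eq: input} and (P1), $\prob(V_1^{\rm cr}(\rho)>\rho^{\beta+\eta})\to0$ as $\rho\to\infty$. For bounded $\rho$, the variable $V_1^{\rm cr}(\rho)$ is bounded. So for every $k$ and all large $r$, Lemma~\ref{lem: upV} applies with $s=2$ and $A=r^{\beta+\eta}$. Markov's inequality gives $V_1^{\rm cr}(\rho)\prec r^\beta$ for all $\rho\le r$, and \eqref{eq: UV} gives the first claim.

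For the second, use (P1) and Menger's theorem. With probability tending to one, there are sets $S_1\subseteq\Ann(0;\rho,5\rho/4)$ and $S_2\subseteq\Ann(0;7\rho/4,2\rho)$, each of at most $\log\rho$ open vertices, that meet all open crossings of their annuli. If one of them is empty, then $\capa^{\rm cr}(\rho)=0$.

Otherwise, by \eqref{eq: input}, we may assume that for each $x\in S_1$ and $y\in S_2$ there is a function $f_{xy}$ on $B(3\rho)$ with $f_{xy}(x)=1$, $f_{xy}(y)=0$ and energy at most $\rho^{-\beta+\eta}$. The function $\max_x\min_yf_{xy}$ equals $1$ on $S_1$ and $0$ on $S_2$, and its energy is at most $\rho^{-\beta+\eta}\log^2\rho$. Reset it to $1$ on $B(\rho)$ and on all vertices joined to $B(\rho)$ by open paths that avoid $S_1$. Reset it to $0$ off $B(2\rho)$ and on all vertices joined to that set by open paths that avoid $S_2$. This does not increase the energy. Hence $\prob(\capa^{\rm cr}(\rho)>\rho^{-\beta+2\eta})\to0$. Now apply Lemma~\ref{lem: upcap} with $\rho$ of order $r^{1-\eta}$, and recall that $\eta$ is arbitrary.
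\end{proof}

\section{Construction of paths with few heavy vertices}\label{sec: paths}

Fix $\lambda\in(0,1/10)$, on which constants may now depend, and put
\[
\delta_r=r^{-3/4-\lambda}.
\]
In this section and the next, we are given numbers $\delta$, $q_0$, $q_1$ with
\begin{equation}\label{eq: window}
0<\delta\le\delta_r,\qquad 1/2-\delta\le q_0\le q_1\le1/2+\delta.
\end{equation}

\begin{df}
A vertex $v$ is \emph{heavy} if $q_0<\omega_v\le q_1$, and \emph{undecided} if $|\omega_v-1/2|\le\delta$. A set $\xi\subseteq\Z^2$ is \emph{admissible} if it differs from the set of $1/2$-open vertices only at undecided vertices. For an integer $\rho\ge1$, the vertex $v$ is \emph{$\rho$-important} if it is undecided and, for some admissible $\xi$, the set $\xi\cap\Ann(v;0,\rho)$ has two components that each contain a neighbor of $v$ and meet $\partial B(v,\rho)$.
\end{df}

This last event depends only on the variables in $B(v,\rho)$. A $\rho$-important vertex is $\rho'$-important for all $\rho'\le\rho$.

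The next estimate is a version of Kesten's stability of arm events \cite{Kesten}. Allowing arbitrary changes on the undecided vertices is an idea of Garban, Pete and Schramm \cite{GPS}. We include the proof, which is short in our range of parameters.

\begin{lem}\label{lem: important}
For large $r$, all $1\le\rho\le r$ and all $n\ge\rho$,
\[
\prob(B(n)\text{ contains a $\rho$-important vertex})\le C(n/\rho)^2r^{-3\lambda/4}.
\]
\end{lem}

\begin{proof}
Let $\zeta=5/4-\lambda/4$, so that $\delta r^{2-\zeta}\le r^{-3\lambda/4}$. Let $u(m,n)$ be the probability that, for some admissible $\xi$, the set $\xi\cap\Ann(0;m,n)$ has two crossing components. We claim that for a suitable $C_*$ and all large $r$,
\begin{equation}\label{eq: mixed}
u(m,n)\le C_*(m/n)^\zeta\qquad\text{for }1\le m<n\le r.
\end{equation}
Given this, a vertex is $\rho$-important with probability at most $C\delta\rho^{-\zeta}$, and the lemma follows.

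We induct on $n-m$. If $C_*\ge100^\zeta$, we may assume $n>100m$. Take an admissible $\xi$ with two crossing components. Change the states of the vertices of $\Ann(0;8m,\lfloor n/8\rfloor)$, one at a time, to their states at level $1/2$. All intermediate sets are admissible. If two crossing components remain at the end, then the event in (P2) occurs in this smaller annulus. That has probability at most $C'(m/n)^\zeta$.

Otherwise the number of crossing components changes, from a value at least two, when some undecided vertex $w$ is switched. Put $d=\|w\|\in(8m,n/8]$. With $w$ removed, two distinct components must be adjacent to $w$ and meet $\partial B(m+1)\cup\partial B(n)$, since otherwise the switch would not change the count. So each of the three disjoint annuli
\[
\Ann(0;m,\lfloor d/4\rfloor),\qquad\Ann(w;1,\lfloor d/2\rfloor),\qquad\Ann(0;2d,n)
\]
has two crossing components for some admissible set. These three events and the event that $w$ is undecided are independent. By the induction hypothesis,
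\[
u(m,n)\le C'\Big(\frac mn\Big)^\zeta+CC_*^3\,\delta\sum_{d\le n}d\,\Big(\frac md\Big)^\zeta d^{-\zeta}\Big(\frac dn\Big)^\zeta\le\big(C'+CC_*^3r^{-3\lambda/4}\big)\Big(\frac mn\Big)^\zeta.
\]
This closes the induction if $C_*\ge2C'$ and $r$ is large.
\end{proof}

\begin{lem}\label{lem: count}
Let $N(z,\rho)$ be the number of $\rho$-important vertices in $B(z,\rho)$. Then $N(z,\rho)\prec1$, uniformly in $1\le\rho\le r$.
\end{lem}

\begin{proof}
Put $J=\lceil r^{\lambda/8}\rceil$ and $\rho'=\lceil\rho/J\rceil$. Cover $B(z,\rho)$ by at most $CJ^2$ boxes $B(z',\rho')$ with $z'\in z+\rho'\Z^2$. The events $\{N(z',\rho')>0\}$ have probability at most $Cr^{-3\lambda/4}$, and they split into $25$ families of independent events. So more than $\log r$ of them occur with probability at most $25(CJ^2r^{-3\lambda/4})^{(\log r)/25}$. Hence, w.o.p.,
\[
N(z,\rho)\le(\log r)\max_{z'}N(z',\rho').
\]
After $\lceil8/\lambda\rceil$ such steps the radius is $1$. Thus $N(z,\rho)\le9(\log r)^{\lceil8/\lambda\rceil}$ w.o.p.
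\end{proof}

The rerouting itself is deterministic.

\begin{lem}\label{lem: reroute}
Let $\gamma$ be a $q_1$-open path from $x$ to $y$, and let $s\ge1$. There is a $q_1$-open path $\gamma'$ from $x$ to $y$, within distance $s$ of $\gamma$, whose heavy vertices all lie on $\gamma$ and which has the following property. Let $v$ be a heavy vertex of $\gamma'$ and $1\le\rho\le s$. Suppose that each of $x$ and $y$ either is at distance at least $\rho$ from $v$, or belongs to a $q_0$-open connected set of diameter at least $2\rho$. Then $v$ is $\rho$-important.
\end{lem}

\begin{proof}
Consider the $q_1$-open paths from $x$ to $y$ that stay within distance $s$ of $\gamma$ and have all their heavy vertices on $\gamma$. Let $\gamma'$ be one with the fewest heavy vertices. The union $\xi$ of $\gamma'$ and the $q_0$-open vertices is admissible.

Let $v$ be as in the statement. Then $v\ne x,y$, so $v$ has a predecessor $v^-$ and a successor $v^+$ on $\gamma'$. By the assumption on $x$ and $y$, each of $v^\pm$ is joined in $\xi\setminus\{v\}$ to a vertex at distance at least $\rho$ from $v$. So their components in $\xi\cap\Ann(v;0,\rho)$ meet $\partial B(v,\rho)$.

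If these components were equal, we could replace $v$ by a detour in $\xi\cap\Ann(v;0,\rho)$ and erase loops. Since $v\in\gamma$, the new path would stay within distance $s$ of $\gamma$. Its heavy vertices would be among those of $\gamma'$ and would not include $v$. This contradicts minimality.
\end{proof}

\begin{prop}\label{prop: few}
Let $r\le\ell\le r^2$ and $\eta>0$. W.o.p., for every $q_1$-open path $\gamma\subseteq B(\ell)$ there is a $q_1$-open path with the same endpoints, within distance $r$ of $\gamma$, that has at most $r^\eta(\ell/r)^2$ heavy vertices. The same holds with $q_0$-closed paths in place of $q_1$-open paths.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem: reroute} with $s=r$. Let $v\ne x,y$ be a heavy vertex of $\gamma'$, at distance $d$ from $\{x,y\}$. If $d\ge r$, then $v$ is an $r$-important vertex of $B(\ell)$, and $B(\ell)$ is covered by $C(\ell/r)^2$ boxes of radius $r$. Otherwise $\rho\le d<2\rho$ for some power of two $\rho<r$. Then $v$ is a $\rho$-important vertex of $B(x,2\rho)\cup B(y,2\rho)$, which is covered by $8$ boxes of radius $\rho$. Lemma~\ref{lem: count} gives the bound. The statement for closed paths follows from the symmetry $\omega\mapsto1-\omega$.
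\end{proof}

When there are no important vertices, we can do better. Given $s$, call a vertex an \emph{anchor} if it belongs to a $q_0$-open connected set of diameter at least $2s$.

\begin{lem}\label{lem: anchors}
Suppose that $D$ contains no $s$-important vertex.
\begin{enumerate}
\item If two anchors are joined by a $q_1$-open path $\gamma\subseteq D$, then they are joined by a $q_0$-open path within distance $s$ of $\gamma$.
\item Suppose that $B(z,7s)\subseteq D$ and that $v\in B(z,3s)$ is joined to $\partial B(z,7s)$ by a $q_1$-open path. Then the $q_1$-open cluster of $v$ in $B(z,8s)$ contains an anchor.
\end{enumerate}
\end{lem}

\begin{proof}
Item 1 is Lemma~\ref{lem: reroute} with $\rho=s$. For item 2, stop the path when it first meets $\partial B(z,7s)$, and apply the same lemma. The new path lies in $B(z,8s)$, and its heavy vertices are at distance less than $s$ from its endpoints. It therefore contains a $q_0$-open segment from $\partial B(z,4s)$ to $\partial B(z,6s)$. The vertices of this segment are anchors.
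\end{proof}

\section{Comparison of two networks}\label{sec: comparison}

We now transfer a function from one network to another. We use a partition of unity made of cutoff functions of small energy, a device familiar from analysis on fractals (see for example \cite{BB}). The anchors tell us where to read off the values.

\begin{lem}\label{lem: compare}
Let $s\ge2$ be a power of two and let $n\ge1$. Let $t$ and $t'$ be networks, with $t_v=\infty$ at all $q_1$-closed vertices. Primed quantities refer to $t'$. Suppose that for every $z\in B(n+20s)$,
\begin{itemize}
\item[(a)] $z$ is not $s$-important;
\item[(b)] $\capa(z,s)\le a$;
\item[(c)] $R'_{B(z,32s)}(x,y)\le A$ whenever $x$ and $y$ are joined by a $q_0$-open path in $B(z,16s)$.
\end{itemize}
Then for every $f':\Z^2\to\R$ there is $f:B(n)\to\R$ such that
\begin{enumerate}
\item $\en_{B(n)}(f)\le CaA\,\en'_{B(n+40s)}(f')$;
\item $f(v)$ lies between the minimum and the maximum of $f'$ on $B(v,14s)$;
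\item $(f(v)-f'(v))^2\le A\,\en'_{B(n+40s)}(f')$ if $v$ belongs to a $q_0$-open connected set of diameter at least $14s$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an ordering of $\Z^2$. Let $\mathcal K$ be the union of the $q_1$-open clusters of $\T$ that have diameter at least $14s$. On each other $q_1$-open cluster, let $f$ be the value of $f'$ at the first vertex of that cluster. At $q_1$-closed vertices, let $f=f'$. Only edges inside $\mathcal K$ will then contribute to the energy of $f$.

Let $z$ range over $s\Z^2\cap B(n+3s)$. A vertex $v\in\mathcal K\cap B(z,3s)$ is joined to $\partial B(z,7s)$ by a $q_1$-open path. By Lemma~\ref{lem: anchors}, its $q_1$-open cluster in $B(z,8s)$ contains an anchor. Let $\pi_z(v)$ be the first one.

Let $\phi_z$ be the minimizer for $\capa(z,s)$. On $B(n)$ we have $\sum_z\phi_z\ge1$, so we can define $\psi_z=\phi_z/\sum_{z'}\phi_{z'}$. For $u,v\in B(n)$,
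\begin{equation}\label{eq: partition}
\sum_z|\psi_z(u)-\psi_z(v)|\le2\sum_z|\phi_z(u)-\phi_z(v)|.
\end{equation}
For $v\in\mathcal K\cap B(n)$, set
\[
f(v)=\sum_z\psi_z(v)f'(\pi_z(v)).
\]
Only points $z\in B(v,2s)$ contribute, so item 2 holds. If $v$ is as in item 3, then it is an anchor in $\mathcal K$. By Lemma~\ref{lem: anchors}, it is joined to each relevant $\pi_z(v)$ by a $q_0$-open path in $B(z,9s)$. Item 3 follows from (c) and convexity.

For item 1, let $\{u,v\}$ be an edge in $\mathcal K\cap B(n)$, and let $w$ be a point of $s\Z^2$ nearest to $u$. Suppose $\phi_z(u)+\phi_z(v)>0$. Then $u,v\in B(z,3s)$ and $\|z-w\|\le3s$, and $\pi_z(u)=\pi_z(v)$. The anchors $\pi_z(u)$ and $\pi_w(u)$ are joined through $u$ by a $q_1$-open path in $B(w,11s)$. Hence they are joined by a $q_0$-open path in $B(w,12s)$, and (c) gives
\[
\big(f'(\pi_z(u))-f'(\pi_w(u))\big)^2\le A\,\en'_{B(w,32s)}(f').
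\]
Because the $\psi_z$ sum to one,
\[
f(u)-f(v)=\sum_z(\psi_z(u)-\psi_z(v))\big(f'(\pi_z(u))-f'(\pi_w(u))\big).
\]
There are at most $49$ nonzero terms. By \eqref{eq: partition} and Cauchy--Schwarz,
\[
(f(u)-f(v))^2\le CA\,\en'_{B(w,32s)}(f')\sum_{z:\|z-w\|\le3s}(\phi_z(u)-\phi_z(v))^2.
\]
Multiply by $2/(t_u+t_v)$ and sum over the edges assigned to a given $w$. By (b), the result is at most $CaA\,\en'_{B(w,32s)}(f')$. The boxes $B(w,32s)$ have bounded overlap, so summing over $w$ proves item 1.
\end{proof}

\section{Lower bound on the conductivity}\label{sec: lower}

Fix $b\in(0,\mu)$, and take $\lambda\in(0,1/10)$ so small that
\begin{equation}\label{eq: b}
(3/4+\lambda)\,b<\beta.
\end{equation}
We first study a family of networks that does not involve $G$. Define $t^r$ by
\[
t^r_v=(1/2-\omega_v)^{-b}\ \text{ if }\omega_v\le1/2-\delta_r,\qquad t^r_v=\infty\ \text{ otherwise},
\]
and mark its quantities with the superscript $r$. The next proposition is the central step. It says that these heavy-tailed weights do not change the resistance exponent.

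\begin{prop}\label{prop: universal}
One has $U_2^r(r)\prec r^\beta$.
\end{prop}

\begin{proof}
By \eqref{eq: b}, we can choose $\tau\in(0,\lambda/4]$ with $(3/4+\lambda)b\le(1-\tau)\beta$. The finite weights of $t^r$ are then at most $r^{(1-\tau)\beta}$. Let $\mathsf S(\theta)$ be the statement $U_2^r(r)\prec r^\theta$. Bounding resistance by the sum along a path shows that $\mathsf S(2+\beta)$ holds. It is therefore enough to prove that, for $\theta\ge\beta$,
\[
\mathsf S(\theta)\ \text{ implies }\ \mathsf S(\theta'),\qquad\text{where }\theta'=(1-\tau)\theta+\tau\beta.
\]
Assume $\mathsf S(\theta)$, and let $s$ be the power of two in $[r^{1-\tau},2r^{1-\tau})$.

\medskip\noindent\emph{Step 1: rerouting at scale $s$.}
Apply Proposition~\ref{prop: few} with $s/2$ in place of both $r$ and $\ell$, and with
\[
\delta=\delta_s,\qquad q_0=1/2-\delta_s,\qquad q_1=1/2-\delta_r.
\]
W.o.p., any two vertices in the same $t^r$-cluster of $B(s/2)$ are joined by a $q_1$-open path in $B(s)$ with at most $r^\eta$ heavy vertices, for any fixed $\eta>0$. Each edge of this path has resistance at most $s^\beta$. Deleting the heavy vertices leaves segments that lie in $t^s$-clusters of $B(s)$. Since $t^r\le t^s$, the endpoints of each segment satisfy $R^r_{B(2s)}\le U_2^s(s)\prec s^\theta$. The triangle inequality gives $U_4^r(s/2)\prec s^\theta$. By \eqref{eq: VU} and \eqref{eq: chain},
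\begin{equation}\label{eq: base}
U_2^r(\rho)+V_2^r(\rho)\prec s^\theta\qquad\text{for }\rho\in\{16s,64s\}.
\end{equation}

\medskip\noindent\emph{Step 2: comparison above scale $s$.}
Fix $\eta>0$ and a power of two $\rho\in[64s,r]$. We use Lemma~\ref{lem: compare} with $n=\rho$, with $t$ the critical network and $t'=t^r$, and with
\[
\delta=\delta_r,\qquad q_0=1/2-\delta_r,\qquad q_1=1/2.
\]
By Lemma~\ref{lem: important}, (a) fails with probability at most $Cr^{2\tau-3\lambda/4}$, which tends to zero. By Lemma~\ref{lem: critical} and \eqref{eq: base}, (b) and (c) hold w.o.p.\ with $a=r^\eta s^{-\beta}$ and $A=r^\eta s^\theta$. Also $U_1^{\rm cr}(\rho)\le r^{\beta+\eta}$ w.o.p.

Suppose all these events occur, and let $x,y$ lie in a large $t^r$-cluster of $B(\rho)$. This cluster has diameter at least $14s$ and is contained in a critical cluster of $B(\rho)$. Take any $f'$ with $\en^r_{B(2\rho)}(f')\le1$, and let $f$ be given by the lemma. Since $\rho+40s\le2\rho$, items 1 and 3 give
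\[
|f'(x)-f'(y)|\le2A^{1/2}+|f(x)-f(y)|\le2A^{1/2}+\big(CaA\,U_1^{\rm cr}(\rho)\big)^{1/2}.
\]
Hence $R^r_{B(2\rho)}(x,y)\le Cr^{3\eta}s^{\theta-\beta}r^\beta\le Cr^{\theta'+3\eta}$. By (P1), there are at most $r^\eta$ large clusters w.o.p. We conclude that
\begin{equation}\label{eq: inprob}
\max_{64s\le\rho\le r}\prob\big(V_2^r(\rho)>r^{\theta'+5\eta}\big)\to0.
\end{equation}

\medskip\noindent\emph{Step 3: recovering the probability bound.}
The variable $V_2^r(64s)$ is bounded by a fixed power of $r$. So for each $k$, \eqref{eq: base} gives $\|V_2^r(64s)\|_k\le r^{\theta'+5\eta}$ when $r$ is large. By \eqref{eq: inprob} and Lemma~\ref{lem: upV},
\[
\|V_2^r(\rho)\|_k\le Cr^{\theta'+5\eta+3/k}\qquad\text{for }64s\le\rho\le r.
\]
As $\eta$ and $k$ are arbitrary, $V_2^r(\rho)\prec r^{\theta'}$ for these $\rho$. Now \eqref{eq: UV}, applied with children of radius $64s$, and \eqref{eq: base} give $\mathsf S(\theta')$.
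\end{proof}

We need two scales on either side of the correlation length. Let $r_\delta$ be the largest power of two $r$ with $\delta_r\ge\delta$. Let $\ell_\delta$ be the smallest power of two that is at least $\delta^{-4/3-\lambda}$. For small $\delta$,
\begin{equation}\label{eq: scales}
\tfrac12\delta^{-4/3+2\lambda}\le r_\delta\le\delta^{-4/3},\qquad 8r_\delta\le\ell_\delta\le4\delta^{-3\lambda}r_\delta,\qquad 2\ell_\delta\le r_\delta^2.
\end{equation}

\begin{proof}[Proof of the lower bound in \eqref{eq: main}]
We may assume $\eta<1$. Take $b=\mu-\eta/2$, and take $\lambda<\eta/30$ satisfying \eqref{eq: b}. Put $r=r_\eps$, $\ell=\ell_\eps$ and $p'=1/2+\eps/4$. Define a network $t^*$ by
\[
t_v^*=\begin{cases}
t_v^r&\text{if }\omega_v\le1/2-\delta_r,\\
\eps^{-b}&\text{if }1/2-\delta_r<\omega_v\le p',\\
\infty&\text{otherwise.}
\end{cases}
\]
Its finite weights are at most $\eps^{-b}$. Suppose $p\le3/4$ and $\omega_v\le p'$. Then $u=1-\omega_v/p$ is at least $\max\{\eps,1/2-\omega_v\}$, so
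\[
t_v=Q(u)\le\Lambda(\eps)(\eps/u)^\mu\le\Lambda(\eps)(\eps/u)^b\le\Lambda(\eps)\,\eps^b\,t_v^*.
\]
It follows that
\begin{equation}\label{eq: reduce}
\sigma_n\ge\frac{\sigma_n^*}{\Lambda(\eps)\,\eps^b}.
\end{equation}

Put $A=\eps^{-\mu-13\lambda}$. Call $z\in\ell\Z^2$ good if $\Ann(z;\ell,2\ell)$ contains a $p'$-open circuit $\Gamma_z$ around $B(z,\ell)$ such that $R^*_{B(z,8\ell)}(x,y)\le A$ for all $x,y\in\Gamma_z$. We claim that $z$ is good w.o.p.

By (P3), a $p'$-open circuit exists w.o.p. Apply Proposition~\ref{prop: few} with $\delta=\delta_r$, $q_0=1/2-\delta_r$ and $q_1=p'$. Any two vertices of the circuit are then joined by a $p'$-open path in $B(z,4\ell)$ whose number of heavy vertices is $\prec(\ell/r)^2$. The segments between heavy vertices lie in $t^r$-clusters of $B(z,4\ell)$. By Proposition~\ref{prop: universal}, \eqref{eq: VU} and \eqref{eq: chain}, we have $U_2^r(z,4\ell)\prec(\ell/r)^2r^\beta$. Using \eqref{eq: scales},
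\[
\max_{x,y\in\Gamma_z}R^*_{B(z,8\ell)}(x,y)\prec(\ell/r)^4r^\beta+(\ell/r)^2\eps^{-b}\le C\eps^{-\mu-12\lambda}.
\]
This proves the claim.

Now fix $\eps$ so small that (P4) applies to the good sites. By Borel--Cantelli, almost surely the following holds for all large $n$. The rectangle $[-n-3\ell,n+3\ell]\times[-n/2,n/2]$ contains $m\ge cn/\ell$ disjoint nearest-neighbor paths of good sites from $\{z_1\le-n-2\ell\}$ to $\{z_1\ge n+2\ell\}$. The circuits of two neighboring good sites intersect, because their interiors overlap and neither circuit can surround the other.

Let $f$ be the minimizer for $\sigma_n^*$. Extend it to the strip $\{|v_2|\le n\}$ by $1$ on the left and $0$ on the right, which adds no energy. Along each of the $m$ paths, $f$ goes from $1$ on the first circuit to $0$ on the last, so
\[
1\le\sum_{z\text{ on the path}}\big(A\,\en^*_{B(z,8\ell)}(f)\big)^{1/2}.
\]
Sum over the paths and use Cauchy--Schwarz. The boxes $B(z,8\ell)$ have bounded overlap, so $m^2\le CA(n/\ell)^2\sigma_n^*$. Thus $\sigma_n^*\ge c/A$. By \eqref{eq: reduce},
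\[
\liminf_{n\to\infty}\sigma_n\ge\frac{c\,\eps^{\mu-b+13\lambda}}{\Lambda(\eps)}\ge\frac{\eps^\eta}{\Lambda(\eps)}
\]
for small $\eps$. The threshold for $\eps$ came only from $t^*$, so it does not depend on $G$.
\end{proof}

\section{Upper bound on the conductivity}

In this section $\lambda\in(0,1/10)$ is arbitrary. We first show that a bound on $\capa$ at one scale improves at the critical rate until the correlation length is reached.

\begin{prop}\label{prop: propagate}
Consider an i.i.d.\ network with $t_v=\infty$ whenever $\omega_v>1/2+\delta_r$. Let $s\in[r^\lambda,r]$ be a power of two and $a>0$. If $\capa(s)\prec a$, then $\capa(r)\prec a(s/r)^\beta$.
\end{prop}

\begin{proof}
We can go from $s$ to $r$ in a bounded number of steps of ratio at most $r^{\lambda/4}$. So it suffices to show that $\capa(s')\prec a(s/s')^\beta$ for powers of two $s'\in[s,r]$ with $s'\le sr^{\lambda/4}$. Fix $\eta\in(0,\lambda/2)$, and let $\rho$ be the power of two in $(s'r^{-\eta}/2,s'r^{-\eta}]$.

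Suppose first that $\rho<64s$, so that $s'/s\le Cr^\eta$. Taking the maximum of the minimizers $\phi_z$ over the $s$-children of $B(s')$ gives
\[
\capa(s')\prec(s'/s)^2a\le Cr^{4\eta}a(s/s')^\beta.
\]

Now suppose that $\rho\ge64s$. Let $f'$ be the maximum of the minimizers for $\capa^{\rm cr}(z,\rho/8)$ over $z\in(\rho/8)\Z^2\cap B(5\rho/4)$. It equals $1$ on $B(5\rho/4)$ and vanishes off $B(3\rho/2)$. By Lemma~\ref{lem: critical}, its energy in the critical network is $\prec\rho^{-\beta}$.

Apply Lemma~\ref{lem: compare} with $n=2\rho$, with $t'$ the critical network, and with
\[
\delta=\delta_r,\qquad q_0=1/2,\qquad q_1=1/2+\delta_r.
\]
Condition (a) fails with probability at most $Cr^{\lambda/2-3\lambda/4}$. Conditions (b) and (c) hold w.o.p.\ with the constants $r^\eta a$ and $r^\eta s^\beta$. Since $14s\le\rho/4$, item 2 shows that $f=1$ on $B(\rho)$ and $f=0$ off $B(7\rho/4)$. Extend $f$ by zero. By item 1, with probability tending to one,
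\[
\capa(\rho)\le Cr^{3\eta}a(s/\rho)^\beta.
\]
Lemma~\ref{lem: upcap} then gives $\capa(s')\le Cr^{7\eta}a(s/s')^\beta$ w.o.p. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

The starting bound comes from a rerouted barrier.

\begin{lem}\label{lem: wall}
Consider the network \eqref{eq: model}. Let $r=r_\eps$ and $3\eps\le\delta\le\eps^\lambda$. Then, uniformly in $G$ and $\delta$,
\[
\capa(\ell_\delta)\prec\delta^{-6\lambda}/Q(\delta).
\]
\end{lem}

\begin{proof}
Write $s=\ell_\delta$, $q_0=p(1-\delta)$ and $q_1=p$. Since $\eps\le\delta/3$, we have $1/2-\delta\le q_0\le1/2-\delta/6$. By (P3), w.o.p.\ each of the four rectangles at scale $s$ has a lengthwise $q_0$-closed crossing. Reroute these four paths using the closed version of Proposition~\ref{prop: few}, with $r_\delta$ in place of $r$. By \eqref{eq: scales}, the new paths stay within distance $s/8$ of the old ones. Their union $\Gamma$ is $q_0$-closed, and its number of $p$-open vertices is $\prec\delta^{-6\lambda}$.

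The set $\Gamma$ does not meet $B(s)$. Every path from $B(s)$ to $\partial B(2s)$ crosses $[-2s,2s]\times[s,2s]$, or one of its three images, in the short direction, and so it meets $\Gamma$. Let $S\subseteq B(2s)$ be the component of $\T\setminus\Gamma$ that contains $B(s)$, and use $\mathbf 1_S$ as a test function. Each edge leaving $S$ ends at a vertex $v\in\Gamma$. There $t_v\ge Q(\delta)$, and $t_v=\infty$ unless $v$ is $p$-open. Each $p$-open vertex of $\Gamma$ therefore contributes at most $12/Q(\delta)$ to the energy, and the other vertices contribute nothing.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq: main}]
Take $\lambda<\min\{1/10,\eta/14\}$. Choose $\delta\in[3\eps,1]$ that attains the supremum in $\Lambda(3\eps)$ up to a factor $2$, and replace it by $\min\{\delta,\eps^\lambda\}$. Because $Q$ is nonincreasing and $\mu\le2$, the new value satisfies
\begin{equation}\label{eq: choice}
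Q(\delta)(\delta/\eps)^\mu\ge\tfrac12\eps^{2\lambda}\Lambda(3\eps).
\end{equation}
Let $r=r_\eps$, $s=\ell_\delta\ge r^\lambda$ and $\ell=\max\{s,r\}$. By Lemma~\ref{lem: wall}, together with Proposition~\ref{prop: propagate} when $s\le r$,
\[
\capa(\ell)\prec\eps^{-6\lambda}Q(\delta)^{-1}(s/r)^\beta.
\]
By \eqref{eq: scales} and $\beta\le4/3$, we have $(s/r)^\beta\le C\eps^{-4\lambda}(\eps/\delta)^\mu$. With \eqref{eq: choice}, this shows that w.o.p.
\[
\capa(\ell)\le a:=\eps^{-13\lambda}/\Lambda(3\eps),
\]
uniformly in $G$.

Call $z\in\ell\Z^2$ good if $\capa(z,\ell)\le a$, and fix $\eps$ so small that (P4) applies. Almost surely, for all large $n$, the rectangle $[-n/2,n/2]\times[-n-\ell,n+\ell]$ contains $m\ge cn/\ell$ disjoint nearest-neighbor paths $Z_1,\dots,Z_m$ of good sites from $\{z_2\le-n\}$ to $\{z_2\ge n\}$. Each set $\bigcup_{z\in Z_i}B(z,\ell)$ separates the left and right sides of $B(n)$.

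Let $f_i$ be the function in \eqref{eq: barrier} with $D=B(n)$, $Z=Z_i$, and $S$ the union of the components that meet the left side. Then $f=m^{-1}\sum_if_i$ equals $1$ on the left side and $0$ on the right side. On each edge,
\[
|f(u)-f(v)|\le\frac1m\sum_{z\in Z_1\cup\dots\cup Z_m}|\phi_z(u)-\phi_z(v)|,
\]
and the sum has at most $49$ nonzero terms. Therefore $\sigma_n\le Cm^{-2}(n/\ell)^2a\le Ca$. For small $\eps$, this is at most $\eps^{-\eta}/\Lambda(3\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: straley}]
Under the assumption of item 1, $Q(\delta)=\delta^{-1/\alpha+o(1)}$. Hence $\Lambda(\eps)=\eps^{-\max\{\mu,1/\alpha\}+o(1)}$, and Theorem~\ref{thm: general} applies.

For item 2, note that $\Lambda(\eps)\ge\max\{\eps^{-\mu},Q(\eps)\}$. By Theorem~\ref{thm: general} and \eqref{eq: Lambda}, $\sigma=\eps^{\mu+o(1)}$ holds if and only if
\[
\limsup_{\delta\downarrow0}\frac{\log Q(\delta)}{\log(1/\delta)}\le\mu.
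\]
For $a>0$ we have $\int x^a\,\mathrm dG(x)=\int_0^1Q(u)^a\,\mathrm du\ge\delta\,Q(\delta)^a$. So this condition is equivalent to finiteness of all moments of order less than $1/\mu$.
\end{proof}

\section{The superconducting case}

Let $\sigma_n^{\updownarrow}$ be the conductance between the top and bottom of $B(n)$ for the weights $t$. By reflection, Theorem~\ref{thm: general} applies to it as well. Theorem~\ref{thm: super} therefore follows from the next lemma, which is a form of the duality of vertex extremal length on triangulations (compare \cite{Schramm}).

\begin{lem}
For any network with $\sigma_n^{\updownarrow}>0$, one has $1/144\le\sigma_n^{\updownarrow}\,\hat\sigma_n\le288$.
\end{lem}

\begin{proof}
All vertices and paths are in $B(n)$, and $0\cdot\infty=0$. Recall that a set of vertices meets every top-bottom path if and only if it contains a left-right path.

For the lower bound, let $f$ be the minimizer for $\sigma_n^{\updownarrow}$. Put
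\[
m_v=\sum_{u\sim v:\ t_u\le t_v}|f(u)-f(v)|.
\]
The sum of $m$ along each top-bottom path is at least $1$, and $\sum_vm_v^2/t_v\le12\sigma_n^{\updownarrow}$. Define $\hat m$ in the same way from $\hat t$ and the minimizer for $\hat\sigma_n$. Its sum along each left-right path is at least $1$, it vanishes where $t_v=\infty$, and $\sum_v\hat m_v^2t_v\le12\hat\sigma_n$.

Let $d(v)$ be the least sum of $m$ along a path from the top to $v$, endpoints included. For each $x\in(0,1)$, the set $\{v:d(v)-m_v<x\le d(v)\}$ meets every top-bottom path. So the sum of $\hat m$ over this set is at least $1$. Integrating in $x$ gives $\sum_vm_v\hat m_v\ge1$, and Cauchy--Schwarz gives the lower bound.

For the upper bound, let $I$ be the unit current from top to bottom for the weights $t$. Now put $\hat m_v=\sum_{u\sim v}|I(u,v)|$. This vanishes where $t_v=\infty$, and $\sum_v\hat m_v^2t_v\le12/\sigma_n^{\updownarrow}$. The current decomposes into top-bottom paths, so the sum of $\hat m$ along each left-right path is at least $1$.

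Let $g=0$ on the left side. Elsewhere, let $g(v)$ be the smaller of $1$ and the least sum of $\hat m$ along a path from the left side to $v$. Then $g=1$ on the right side, and $|g(u)-g(v)|\le\hat m_u+\hat m_v$ on every edge. Since $2/(\hat t_u+\hat t_v)\le2\min\{t_u,t_v\}$, the energy of $1-g$ for the weights $\hat t$ is at most $24\sum_v\hat m_v^2t_v\le288/\sigma_n^{\updownarrow}$.
\end{proof}

\end{document}
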